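\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Critical exponents of scale-free percolation\\ below the upper critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In scale-free percolation, the vertices of $\Z^d$ carry i.i.d.\ weights, and $x$ and $y$ are joined with probability $1-\exp\{-\lambda W_xW_y/|x-y|^\alpha\}$. Power-law weights produce degrees with a tail exponent $\gamma$. Deijfen, van der Hofstad and Hooghiemstra asked how the critical exponents depend on the weights. In particular, they asked whether the critical graph on a torus behaves differently for $\gamma>3$ and for $\gamma\in(2,3)$, as its non-spatial counterpart does.

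We answer these questions, for the volume and two-point exponents, when $4d/3<\alpha<d+1$ (so that $d\in\{1,2\}$) and the weights are bounded away from zero. For every $\gamma>2$, the critical component of the origin has at least $n$ vertices with probability of order $n^{-(2d-\alpha)/\alpha}$, and it contains $x$ with probability of order $|x|^{-(2d-\alpha)}$. On a torus with $N$ vertices, the largest critical components have size of order $N^{\alpha/(2d)}$, and with high probability they avoid the heaviest vertex. These exponents are not mean-field, and they do not depend on the weights, even when the weights have infinite variance. The upper bound on the volume holds in every dimension, for all $\alpha\in(4d/3,2d)$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The critical exponents of an inhomogeneous random graph, which has vertex weights but no geometry, are decided by the tail of the degree distribution. Those of long-range percolation, which has geometry but no weights, are decided by the dimension and by the decay of the edge probabilities. Scale-free percolation, introduced by Deijfen, van der Hofstad and Hooghiemstra \cite{DHH}, has both ingredients, and one would like to know which of them governs its phase transition. We identify a range of parameters below the upper critical dimension in which the geometry does so, for all degree exponents larger than two.

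The model is defined as follows. Let $(W_x)_{x\in\Z^d}$ be independent copies of a random variable $W$. Given these weights, distinct vertices $x$ and $y$ are joined by an edge with probability
\begin{equation}\label{edgeprob}
p_{xy}=1-\e^{-\lambda W_xW_y/|x-y|^\alpha},
\end{equation}
independently for different pairs. We write $\cC(x)$ for the component of $x$, and $x\conn y$ when $y\in\cC(x)$. All probabilities include the average over the weights. The percolation probability is $\theta(\lambda)=\prob_\lambda(|\cC(0)|=\infty)$, and the critical value is $\lambda_c=\inf\{\lambda\colon\theta(\lambda)>0\}$.

\paragraph{The weights.}
We assume throughout that $d<\alpha<2d$ and that, for some $c_0$ and $\tau$,
\begin{equation}\label{weights}
W\geq1\ \text{ a.s.},\qquad \prob(W>w)\leq c_0w^{-(\tau-1)}\ \text{ for }w\geq1,\qquad \gamma=\frac{\alpha(\tau-1)}{d}>2.
\end{equation}
Any other positive lower bound on $W$ can be absorbed into $\lambda$, and constant weights are allowed. If the tail of $W$ varies regularly with exponent $\tau-1$, then $\gamma$ is the tail exponent of the degrees \cite[Theorem 2.2]{DHH}. Under \eqref{weights} we have $0<\lambda_c<\infty$ \cite[Theorems 3.1 and 4.2]{DHH}. Power-law weights with $\gamma<2$ give $\lambda_c=0$ \cite[Theorem 4.4]{DHH}. Apart from the case $\gamma=2$, our assumption therefore covers all power laws for which the critical point is non-trivial. It asks only for a moment of $W$ of some order larger than $2d/\alpha$, so the weights may well have infinite variance.

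\paragraph{Inhomogeneous random graphs.}
Replacing $|x-y|^\alpha$ in \eqref{edgeprob} by the number $N$ of vertices gives a rank-one random graph. When its degree exponent satisfies $\gamma>3$, the largest critical components have size of order $N^{2/3}$ and the same scaling limit as in the Erd\H{o}s--R\'enyi graph \cite{Aldous,BHL1}. When $\gamma\in(2,3)$, their size is of order $N^{(\gamma-1)/\gamma}$, and they are organized around the vertices of largest weight \cite{BHL2,Hofstad}.

\paragraph{Long-range percolation.}
Constant weights give long-range percolation. Its transition is continuous for $\alpha<2d$ \cite{Berger}. For $\alpha<d+2$, the upper critical dimension is $3(\alpha-d)$, so that mean-field behavior is expected to end at $\alpha=4d/3$; see \cite{HHS,HutI} for the mean-field side. For all $\alpha<2d$, Hutchcroft \cite{HutSharp} bounded the averaged critical two-point function from above, and deduced that the volume tail is $O(n^{-(2d-\alpha)/(2d)})$. For $\alpha<d+1$, B\"aumler and Berger \cite{BB} gave a matching lower bound on the averaged two-point function, and Hutchcroft \cite{HutPoint} made both bounds pointwise. The exact order of the volume tail below the upper critical dimension was found by Hutchcroft, first on the hierarchical lattice \cite{HutHier} and then on $\Z^d$ \cite{HutII}, in a regime that includes $4d/3<\alpha<d+1$. The papers \cite{HutPoint,HutII} are the closest earlier work. They contain parts (a) and (b) of our Theorem \ref{thm-exponents} for constant weights.

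\paragraph{Scale-free percolation.}
Section 6 of \cite{DHH} asks how the critical exponents depend on the random weights, and whether the distinction between $\gamma>3$ and $\gamma\in(2,3)$ survives on the torus. The torus problem is raised again in \cite{HHJ}. Continuity of the transition for $\alpha<2d$ was proved by Deprez, Hazra and W\"uthrich \cite{DHW}; see also \cite{Monch}. For marked random connection models, the triangle condition and its mean-field consequences are studied in \cite{CD,DH}. We know of no published result that identifies a critical exponent of the model with non-constant weights when $\alpha>4d/3$.

\paragraph{Organization and results.}
Put
\begin{equation}\label{kappa}
\sigma=\alpha-d,\qquad \kappa=\frac{2d-\alpha}{\alpha}\in(0,1),
\end{equation}
and note that $\kappa<1/2$ precisely when $\alpha>4d/3$. Section \ref{sec-weights} introduces a weighted magnetization, on which all the proofs are based.

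In Section \ref{sec-upper} we show that $\prob_{\lambda_c}(|\cC(0)|\geq n)\leq Cn^{-\kappa}$ in every dimension when $\alpha>4d/3$, and that the same bound holds with any exponent below $1/2$ when $\alpha\leq4d/3$. This also gives a power-law upper bound on $\theta$ near $\lambda_c$.

Section \ref{sec-exponents} contains the main result. For $4d/3<\alpha<d+1$ and every weight distribution satisfying \eqref{weights},
\[
\prob_{\lambda_c}(|\cC(0)|\geq n)\asymp n^{-(2d-\alpha)/\alpha},\qquad
\prob_{\lambda_c}(0\conn x)\asymp|x|^{-(2d-\alpha)},
\]
where $\asymp$ means that the ratio is bounded away from zero and infinity. In Section \ref{sec-torus} we show that, in the same range, the largest critical components on a torus with $N$ vertices have size of order $N^{\alpha/(2d)}$. Nothing happens to these exponents at $\gamma=3$. The reason is that the heaviest vertex in a box of side $r$ has weight at most about $r^{\alpha/\gamma}$, while the critical components in that box have weight of order $r^{\alpha/2}$. The two scales meet only at $\gamma=2$.

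The two-sided results concern $d=1$ with $\alpha\in(4/3,2)$, and $d=2$ with $\alpha\in(8/3,3)$. Section \ref{sec-further} discusses what remains open outside this range.

The proofs use no earlier estimate at criticality, but several ideas are borrowed. The magnetization goes back to Aizenman and Barsky \cite{AB}. The merging argument in Lemma \ref{lem-merge} descends from \cite{NS,Berger,HutSharp}. The principle that clusters much smaller than $r^{\alpha/2}$ evolve in a mean-field way is Hutchcroft's \cite{HutHier,HutI,HutII}. Averaging over the boundary of a box is taken from \cite{BB}, and Lemma \ref{lem-twopoint} follows the bootstrap strategy of \cite{HutPoint}. The arguments for constant weights rely on independent edges, through the BK inequality and tightness estimates derived from it, and the usual first-moment bounds produce the factor $\E[W^2]$. We replace these tools by a comparison with a branching process (Proposition \ref{prop-branching}) and by concavity (Lemmas \ref{lem-spread} and \ref{lem-hub}).

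\section{Cluster weights}
\label{sec-weights}

Write $J(x)=|x|^{-\alpha}$ for $x\neq0$ and $J(0)=0$. Let $\|x\|$ be the supremum norm, and put $\Lambda_r=\{x\colon\|x\|\leq r\}$ and $Q_r=\{0,\dots,r-1\}^d$. For a set $S$ of vertices, $W(S)$ is its total weight, and $\cC_S(x)$ is the component of $x$ in the graph induced on $S$. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $d$, $\alpha$ and the law of $W$. They may change from line to line, and they are uniform in $\lambda\in[\lambda_c/2,2\lambda_c]$. We set $h_r=r^{-\alpha/2}$ and use the identities
\begin{equation}\label{identities}
\alpha\kappa=d-\sigma,\qquad 1-\kappa=2\sigma/\alpha,\qquad r^\sigma=h_r^{\kappa-1},\qquad r^dh_r^\kappa=r^{\alpha/2}.
\end{equation}
The condition $\gamma>2$ says that $\tau-2>\kappa$. We may therefore fix $\kappa_1\in(\kappa,1)$ with $\E[W^{1+\kappa_1}]<\infty$.

Let $\phi(u)=1-\e^{-u}$. This function is concave and subadditive, and $(u\wedge1)/2\leq\phi(u)\leq u\wedge1$. Given $h>0$ and the weights, we color each vertex $x$ green with probability $\phi(hW_x)$, independently of everything else, and write $\cG$ for the set of green vertices. The \emph{magnetization} is
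\[
M(h)=M_\lambda(h)=\E\big[W_0\ind{0\conn\cG}\big]=\E\big[W_0\,\phi\big(hW(\cC(0))\big)\big].
\]
It is increasing and concave in $h$, and $\theta(\lambda)\leq M(h)\leq\E[W]$. For $n>0$,
\begin{equation}\label{tails}
\E\big[W_0\ind{W(\cC(0))\geq n}\big]\leq2M(1/n),\qquad \E\big[W_0\,(W(\cC(0))\wedge n)\big]\leq2nM(1/n).
\end{equation}
For fixed $h>0$, the map $\lambda\mapsto M_\lambda(h)$ is continuous. Indeed, it is the supremum over $r$ of the continuous functions $\E[W_0\phi(hW(\cC_{\Lambda_r}(0)))]$. On the other hand, $\E[W]-M_\lambda(h)$ is the sum over finite sets $U$ of the non-negative continuous functions $\E[W_0\e^{-hW(U)}\ind{\cC(0)=U}]$.

It is convenient to allow other symmetric kernels $j$. In the graph with kernel $j$, the edge $\{x,y\}$ is present when an independent standard exponential variable is at most $W_xW_yj(x,y)$. Colors are generated in the same way. The configuration is then a monotone function of independent variables, so the Harris inequality applies. If $j=j_1+j_2$, we realize the graph as the union of graphs with kernels $j_1$ and $j_2$, built from the same weights and from independent edge variables.

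\begin{Lemma}[Conditioning on a cluster]\label{lem-cond}
Let $j=j_1+j_2$ be translation invariant and summable, and let $M$ be its magnetization. Let $B$ be the component of a vertex $o$ in the graph with kernel $j_1$, and assume that $B$ is a.s.\ finite. Let $\cB$ be the $\sigma$-field generated by $B$ and the weights in $B$.
\begin{itemize}
\item[\rm(a)] Given $\cB$, the weights, edges and colors in $B^c$ are stochastically dominated by those in an unconditioned graph.
\item[\rm(b)] Let $\cF$ be generated by $\cB$ and the configuration in $B^c$. Given $\cF$, the colors in $B$ and the $j_2$-edges between $B$ and $B^c$ are independent, with their usual probabilities. In particular, $\prob(o\conn\cG\mid\cF)=\phi(X)$, where
\[
X=\sum_{x\in B}W_x\big(h+H^B_x\big),\qquad H_x^B=\sum_{y\notin B}j_2(x,y)W_y\ind{y\conn\cG\text{ \rm in }B^c}.
\]
\item[\rm(c)] We have $\prob(o\conn\cG\mid\cB)\leq\phi\Big(\sum_{x\in B}W_x\big(h+M(h)\sum_yj_2(x,y)\big)\Big)$.
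\end{itemize}
\end{Lemma}

\begin{proof}
Fix a finite set $U\ni o$ and the weights in $U$. The event $\{B=U\}$ says that $U$ is connected by $j_1$-edges and that no $y\notin U$ has a $j_1$-edge to $U$. These conditions are independent. The condition on $y$ multiplies the law of $W_y$ by the decreasing factor $\exp\{-W_y\sum_{x\in U}W_xj_1(x,y)\}$. Given $\cB$, the weights in $B^c$ are therefore independent and stochastically smaller than $W$. The color variables, the $j_2$-variables and the $j_1$-variables inside $B^c$ are unaffected. This proves (a) and the first claim in (b).

Now $o\conn\cG$ if and only if $B$ contains a green vertex, or has a $j_2$-edge to a vertex that is connected to $\cG$ in $B^c$. This gives the formula in (b). Part (c) follows from (a), (b) and Jensen's inequality.
\end{proof}

We often apply the lemma with $j=\lambda J$ and with $j_1$ equal to the restriction of $j$ to pairs in a finite set $S\ni o$. Then $B=\cC_S(o)$, and for $x\in S$ the sum $\sum_yj_2(x,y)$ equals
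\[
b_S(x)=\lambda\sum_{y\notin S}J(y-x).
\]
For a function $\beta\colon S\to[0,\infty)$, define
\[
R_S(\beta)=\sum_{o\in S}\E\Big[W_o\,\phi\Big(\sum_{x\in\cC_S(o)}\beta(x)W_x\Big)\Big].
\]
Multiplying the bound in part (c) by $W_o$ and summing over $o\in S$ gives
\begin{equation}\label{box}
|S|\,M(h)\leq R_S\big(h+M(h)b_S\big).
\end{equation}
The next lemma says that, for a given total mass, a constant function $\beta$ is essentially the worst case.

\begin{Lemma}[Spreading]\label{lem-spread}
If $S$ is contained in a translate of $Q_r$, then
\[
R_S(\beta)\leq(2r)^dM\Big(r^{-d}\sum_{x\in S}\beta(x)\Big).
\]
\end{Lemma}

\begin{proof}
Assume that $S\subset Q_r$, and extend $\beta$ by zero. The functional $R_S(\beta)$ is increasing in $S$, and it is increasing and concave in $\beta$. By translation invariance, $R_S(\beta)\leq R_{Q_{2r}}(\beta(\cdot-v))$ for each $v\in Q_r$. We average over $v$ and use concavity. The average of the translates is everywhere at most $h=r^{-d}\sum_x\beta(x)$, and $R_{Q_{2r}}(h)\leq(2r)^dM(h)$.
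\end{proof}

\section{Critical components -- the upper bound}
\label{sec-upper}

\begin{Theorem}[Upper bound on the critical volume]\label{thm-upper}
Let $d\geq1$ and $\alpha\in(d,2d)$, and assume \eqref{weights}. Put $\bar\kappa=\kappa$ if $\alpha>4d/3$, and let $\bar\kappa\in(0,1/2)$ be arbitrary otherwise. There is a constant $C$, which may depend on $\bar\kappa$, such that
\begin{equation}\label{Mupper}
M_{\lambda_c}(h)\leq Ch^{\bar\kappa}\qquad\text{for all }h>0.
\end{equation}
Moreover, $\prob_{\lambda_c}(|\cC(0)|\geq n)\leq Cn^{-\bar\kappa}$ for all $n\geq1$, and $\theta(\lambda)\leq C(\lambda-\lambda_c)^{\bar\kappa/(1-\bar\kappa)}$ for all $\lambda\geq\lambda_c$.
\end{Theorem}

The idea is the following. Two sets of weight $r^{\alpha/2}$ at distance $r$ are joined by an edge with probability of order one. Clusters that are much lighter than this are joined by edges of length $r$ or more in a tree-like way. We show that this description applies whenever $M(h)$ is much larger than $h^\kappa$. In that case $M$ decreases at least as fast as it does for a critical branching process, namely as $h^{1/2}$, and this brings it back towards $h^\kappa$.

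Fix $\lambda\in[\lambda_c/2,\lambda_c)$, so that all components are finite. For an integer $r\geq1$, let $J_r(x)=(|x|\vee r)^{-\alpha}$ for $x\neq0$ and $J_r(0)=0$. We split the edges into \emph{short} ones, with kernel $\lambda(J-J_r)$, and \emph{long} ones, with kernel $\lambda J_r$. Let $B$ be the component of $0$ in the graph of short edges, and put
\[
f(g)=\E\big[W_0\,\phi(gW(B))\big],\qquad t=\lambda\sum_xJ_r(x).
\]
Then $f\leq M$ and $cr^{-\sigma}\leq t\leq Cr^{-\sigma}$. By Lemma \ref{lem-cond}(c),
\begin{equation}\label{tree}
M(h)\leq f\big(h+tM(h)\big).
\end{equation}
We think of $tf(g)/g$ as the mean offspring of a branching process of short-edge clusters, where cluster weights are cut off at about $1/g$.

\subsection{The branching process is not supercritical}

For $\eps\in(0,1/3)$, the \emph{reduced graph} is the graph with kernel $\lambda(J-J_r)+(1-\eps)\lambda J_r$. The remaining edges, with kernel $\eps\lambda J_r$, are held in reserve. We write $\cC'(x)$ for the components of the reduced graph.

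\begin{Lemma}[Heavy clusters in a box]\label{lem-merge}
For every $\eps\in(0,1/3)$ there is a $K=K(\eps)$, not depending on $r$ or $\lambda$, such that $z=Kr^{\alpha/2}$ satisfies
\[
\E\Big[\sum_{y\in Q_r}W_y\ind{W(\cC'(y)\cap Q_r)>z}\Big]\leq Cz.
\]
\end{Lemma}

\begin{proof}
Fix $a\in(\alpha/2,d)$, and put $z_{-1}=z$ and $z_k=2^{ak}z$ for $k\geq0$. A \emph{$k$-cube} is a translate of $Q_{2^kr}$ by a vector in $2^kr\Z^d$. We start from the collection of \emph{pieces} $\cC'(y)\cap Q$ that have weight larger than $z$, where $Q$ runs over the $0$-cubes.

Step $k=0,1,2,\dots$ is carried out in every $k$-cube that contains a piece. Select a heaviest piece in the cube, breaking ties in a translation-covariant way. Merge with it every other piece in the cube that is joined to it by a reserved edge, and discard the remaining pieces. Finally, discard the merged piece if its weight is at most $z_k$.

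After step $k$, each $k$-cube contains at most one piece. This piece has weight larger than $z_k$ and lies in a single component of the full graph. Step $k$ only examines pairs of vertices whose smallest common cube is a $k$-cube, so no reserved edge is examined twice. Given the past, a piece thus fails to merge with the selected one with probability at most
\[
p_k=\exp\big\{-\eps\lambda z_{k-1}^2(\sqrt d\,2^kr)^{-\alpha}\big\}\leq\exp\big\{-c\eps K^22^{(2a-\alpha)k}\big\}.
\]
Choose $K$ so large that $\sum_kp_k\leq1/2$.

Let $\varrho_k$ be the expected weight per unit volume of the pieces present after step $k$, and let $\varrho_{-1}$ be the corresponding initial value. Then
\[
\varrho_k\geq(1-p_k)\varrho_{k-1}-z_k(2^kr)^{-d}.
\]
Since $a<d$, it follows that $\varrho_k\geq\varrho_{-1}/2-Czr^{-d}$ for all $k$. On the other hand, $\varrho_k\leq\E[W_0\ind{W(\cC(0))>z_k}]$, which tends to zero because $\cC(0)$ is finite. Hence $r^d\varrho_{-1}\leq Cz$, which is the claim.
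\end{proof}

\begin{Proposition}[Bound on the mean offspring]\label{prop-branching}
For every $\eps>0$ there is a $K_\eps$, not depending on $r$ or $\lambda$, such that
\[
tf(g)\leq(1+\eps)g\qquad\text{for all }g\geq K_\eps r^{-\alpha/2}.
\]
\end{Proposition}

\begin{proof}
It suffices to prove that $(1-3\eps)tf(g)\leq g$ for $\eps\in(0,1/3)$. All connections in this proof refer to the reduced graph. Let $M'$ be its magnetization, and put $t'=(1-\eps)t$. Since all components are finite, $M'(h)$ is continuous in $h$ and tends to zero as $h\downarrow0$. We can therefore choose $h>0$ such that
\[
g=h+t'm,\qquad\text{where }m=M'(h).
\]
Using this value of $h$ for the colors, define
\[
H_x=(1-\eps)\lambda\sum_yJ_r(y-x)W_y\ind{y\conn\cG},\qquad D_x=(t'm-H_x)_+.
\]
Note that $\E[H_x]=t'm\leq g$.

\smallskip
\emph{Step 1: the deficit $D_0$ is small.} Let $a_y=(1-\eps)\lambda J_r(y)$, and take $z$ as in Lemma \ref{lem-merge}. For a $0$-cube $Q$, put $a_Q=\max_{y\in Q}a_y$ and
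\[
Y_Q=\sum_{y\in Q}a_yW_y\ind{y\conn\cG},\qquad Y_Q'=\sum_{y\in Q}a_yW_y\ind{y\conn\cG,\ W(\cC'(y)\cap Q)\leq z}.
\]
By Lemma \ref{lem-merge}, $0\leq\E[Y_Q-Y_Q']\leq Ca_Qz$.

Condition on $\cC'(y)$, together with its weights and colors, and suppose that $W(\cC'(y)\cap Q)\leq z$. Then $\cC'(y)$ contributes at most $a_Qz$ to $Y_Q$. By Lemma \ref{lem-cond}(a), the other vertices contribute at most $\E[Y_Q]$ on average. Hence
\[
\E[(Y_Q')^2]\leq\E[Y'_QY_Q]\leq\E[Y_Q']\big(a_Qz+\E[Y_Q]\big),
\]
and so ${\rm Var}(Y_Q')\leq Ca_Qz\,\E[Y_Q]$. Since $Y_Q\geq Y_Q'$, we obtain
\[
\E\big[(\E[Y_Q]-Y_Q)_+\big]\leq Ca_Qz+\big(Ca_Qz\,\E[Y_Q]\big)^{1/2}.
\]
We sum over $Q$, using $H_0=\sum_QY_Q$, the bound $\sum_Qa_Q\leq Cr^{-\alpha}$ and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{deficit}
\E[D_0]\leq CKr^{-\alpha/2}+\big(CKr^{-\alpha/2}g\big)^{1/2}\leq\eps^2g,
\end{equation}
provided that $K_\eps$ is large enough.

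\smallskip
\emph{Step 2: a converse to \eqref{tree}.} Apply Lemma \ref{lem-cond}(b) with $o=0$, $j_1=\lambda(J-J_r)$ and $j_2=(1-\eps)\lambda J_r$. Then $m=\E[W_0\phi(X)]$ and $\prob(0\not\conn\cG\mid\cF)=\e^{-X}$. Consider the $\cF$-measurable event
\[
\mathcal D=\{X<(1-\eps)gW(B)\}.
\]
On its complement, concavity gives $\phi(X)\geq(1-\eps)\phi(gW(B))$. On $\mathcal D$ we use the inequality $\phi(u)-\phi(X)\leq\e^{-X}\phi(u)$, which holds for all $u\geq0$. Therefore
\begin{equation}\label{cavity}
f(g)-m\leq\eps f(g)+\E\big[W_0\,\phi(gW(B))\,\mathbf 1_{\mathcal D}\,\ind{0\not\conn\cG}\big].
\end{equation}
If $0\not\conn\cG$, then no path to $\cG$ meets $B$, so that $H^B_x=H_x$ for all $x\in B$. If $\mathcal D$ also occurs, then
\[
\sum_{x\in B}W_xD_x\geq gW(B)-X>\eps gW(B).
\]
The last term in \eqref{cavity} is thus at most
\[
\frac1{\eps g}\,\E\Big[\frac{\phi(gW(B))}{W(B)}\sum_{x\in B}W_0W_xD_x\Big]
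=\frac1{\eps g}\,\E\big[W_0\,\phi(gW(B))\,D_0\big]
\leq\frac{f(g)\,\E[D_0]}{\eps g}.
\]
For the equality, we exchange the roles of $0$ and $x$ by translation invariance. The inequality is that of Harris, since $W_0\phi(gW(B))$ is increasing in the configuration and $D_0$ is decreasing. Together with \eqref{deficit}, this gives $m\geq(1-2\eps)f(g)$. Hence $g\geq t'm\geq(1-3\eps)tf(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-upper}}

We keep $\lambda\in[\lambda_c/2,\lambda_c)$ fixed. We claim that there is a constant $C_1$ with the following property. For every $\eps\in(0,1/8]$ there is an $A_\eps\geq1$ such that, for $h\leq1$,
\begin{equation}\label{contract}
M(h)\geq A_\eps h^\kappa\qquad\text{implies}\qquad M(\eps^2h)\leq C_1\eps M(h).
\end{equation}

Assume the left-hand side, and let $\chi=M(h)/h\geq1$. We can choose an integer $r\geq\chi^{1/\sigma}$ for which $c/\chi\leq t\leq1/(2\chi)$. By \eqref{identities},
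\[
r^{-\alpha/2}\leq\chi^{-1/(1-\kappa)}\leq A_\eps^{-1/(1-\kappa)}h.
\]
For large $A_\eps$, Proposition \ref{prop-branching} therefore applies at $g=\eps h$.

Define $\psi(g)=1-tf(g)/g$. Since $\phi(gu)/g=\int_0^u\e^{-gv}\,dv$, the function $\psi$ is increasing and concave. We have $\psi(\eps h)\geq-\eps$ by the proposition, and $\psi(h)\geq1-t\chi\geq1/2$ because $f\leq M$. Concavity on $[\eps h,h]$ gives $\psi(8\eps h)\geq7\eps/2-\eps\geq2\eps$. Consequently,
\begin{equation}\label{psi}
g\psi(g)\geq16\eps^2h\qquad\text{for all }g\geq8\eps h.
\end{equation}
Now take $g=\eps^2h+tM(\eps^2h)$. By \eqref{tree},
\[
g\psi(g)=g-tf(g)\leq g-tM(\eps^2h)=\eps^2h.
\]
In view of \eqref{psi}, this forces $g<8\eps h$. Hence $M(\eps^2h)\leq8\eps h/t\leq C_1\eps M(h)$, which proves \eqref{contract}.

Since $\bar\kappa<1/2$, we can fix $\eps$ with $C_1\eps\leq\eps^{2\bar\kappa}$. Put $u_k=\eps^{-2k\bar\kappa}M(\eps^{2k})$. If $u_k\geq A_\eps$, then \eqref{contract} applies at $h=\eps^{2k}$, because $\bar\kappa\leq\kappa$, and it gives $u_{k+1}\leq u_k$. If $u_k<A_\eps$, then $u_{k+1}\leq\eps^{-2\bar\kappa}A_\eps$ by monotonicity of $M$. The sequence $(u_k)$ is thus bounded, uniformly in $\lambda$. Letting $\lambda\uparrow\lambda_c$ gives \eqref{Mupper}.

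As $|\cC(0)|\leq W(\cC(0))$ and $W_0\geq1$, the bound on the volume follows from \eqref{tails}. In particular, all components are finite at $\lambda_c$. For $\lambda>\lambda_c$ we may therefore apply Lemma \ref{lem-cond}(c) with $j_1=\lambda_cJ$ and $j_2=(\lambda-\lambda_c)J$, which gives
\[
M_\lambda(h)\leq M_{\lambda_c}\big(h+C(\lambda-\lambda_c)M_\lambda(h)\big).
\]
The limit $m=\lim_{h\downarrow0}M_\lambda(h)$ thus satisfies $m\leq C((\lambda-\lambda_c)m)^{\bar\kappa}$. Since $\theta(\lambda)\leq m$, the last claim follows. \qed

\section{Critical components -- the exponents}
\label{sec-exponents}

From now on we assume that $4d/3<\alpha<d+1$. Equivalently, $\kappa<1/2$ and $\sigma<1$.

\begin{Theorem}[Critical exponents do not depend on the weights]\label{thm-exponents}
Let $4d/3<\alpha<d+1$, and assume \eqref{weights}. Then the following hold at $\lambda=\lambda_c$.
\begin{itemize}
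\item[\rm(a)] For all $n\geq1$, \ $cn^{-(2d-\alpha)/\alpha}\leq\prob(|\cC(0)|\geq n)\leq Cn^{-(2d-\alpha)/\alpha}$.
\item[\rm(b)] For all $x\neq0$, \ $c|x|^{-(2d-\alpha)}\leq\prob(0\conn x)\leq C|x|^{-(2d-\alpha)}$.
\item[\rm(c)] For all $n,w\geq1$, \ $\prob(|\cC(0)|\geq n\mid W_0=w)\leq C(w/n)^{(2d-\alpha)/\alpha}$.
\end{itemize}
\end{Theorem}

In the usual notation, $\delta=\alpha/(2d-\alpha)>2$ and $2-\eta=\alpha-d$. Part (c) describes the role of the hubs. A vertex of weight $w$ has about $w^{d/\alpha}$ neighbors, but it is at most $Cw^\kappa$ times as likely as a typical vertex to belong to a large component, and $\kappa<d/\alpha$. The condition $\gamma>2$ makes $\E[W\cdot W^\kappa]$ finite.

We first bound the two-point function in terms of the magnetization. This leads to a criterion for the absence of percolation, from which we obtain a lower bound on $M_{\lambda_c}$. The estimate on hubs then lets us pass from the weight of a component to its number of vertices.

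The assumption $\sigma<1$ enters through two elementary estimates. For $x\in S$ we have $b_S(x)\leq C\,{\rm dist}(x,S^c)^{-\sigma}$. Summing this bound gives, for all integers $r,\rho\geq1$ and all $x$,
\begin{equation}\label{boundary}
\frac1{r^d}\sum_{y\in Q_r}b_{Q_r}(y)\leq Cr^{-\sigma},\qquad
\frac1{\rho+1}\sum_{s=0}^{\rho}b_{\Lambda_s}(x)\ind{x\in\Lambda_s}\leq C\rho^{-\sigma}.
\end{equation}

\subsection{The two-point function}

By Theorem \ref{thm-upper}, we can fix $A\geq2\vee\E[W]$ such that $M_{\lambda_c}(h)\leq Ah^\kappa/4$ for all $h>0$. We shall also need to work slightly above $\lambda_c$, where such a bound can only hold down to some scale. We say that $\lambda\in[\lambda_c,2\lambda_c]$ \emph{satisfies ${\rm H}(r)$} if
\[
M_\lambda(h)\leq Ah^\kappa\qquad\text{for all }h\geq h_r.
\]
For $x\neq0$, define
\[
T(x)=\E\big[W_0W_x\ind{0\conn x}\big],\qquad \Sigma(r)=\sum_{0<\|x\|\leq r}T(x).
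\]
Note that $T(x)\leq\E[W]^2$. The diagonal term $\E[W^2]$, which may be infinite, is always treated separately.

\begin{Lemma}[Upper bound on the two-point function]\label{lem-twopoint}
Suppose that $\lambda$ satisfies ${\rm H}(r)$.
\begin{itemize}
\item[\rm(a)] We have $T(x)\leq C(\|x\|\wedge r)^{\sigma-d}$ for all $x\neq0$.
\item[\rm(b)] For every $\zeta>0$ there are $\eps>0$ and $r_0$, not depending on $\lambda$ or $r$, such that $\Sigma(r)\leq\zeta r^\sigma$ whenever $r\geq r_0$ and $M(h_r)\leq\eps h_r^\kappa$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\rho\geq1$ be an integer, and let $\|x\|\geq4\rho$ and $0<n\leq r^{\alpha/2}$. We first show that
\begin{equation}\label{recursion}
T(x)\leq4M(1/n)^2+C\rho^{-\sigma}nM(1/n)\,\Theta(\rho)+C\rho^{\sigma-d}(n\rho^{-\alpha})^{\kappa_1-\kappa},
\end{equation}
where
\[
\Theta(\rho)=\sup_{\|v\|>\rho}T(v)+\rho^{-d}\Sigma(\rho).
\]

The sets $B_s=\cC_{\Lambda_s}(0)$ increase with $s$. Those with $s\leq\rho$ and $W(B_s)\leq n$ are therefore all contained in a single set of weight at most $W(\cC(0))\wedge n$. By \eqref{boundary} and \eqref{tails}, there is a deterministic $s\leq\rho$ such that $B=B_s$ satisfies
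\begin{equation}\label{goodradius}
\E\Big[W_0\ind{W(B)\leq n}\sum_{y\in B}W_y\,b_{\Lambda_s}(y)\Big]\leq C\rho^{-\sigma}nM(1/n).
\end{equation}
Let $B'=\cC_{x+\Lambda_s}(x)$. The boxes $\Lambda_s$ and $x+\Lambda_s$ are disjoint. By \eqref{tails}, the event that both $W(B)$ and $W(B')$ exceed $n$ thus contributes at most $4M(1/n)^2$ to $T(x)$. By symmetry, it remains to bound the contribution of the event $\{W(B)\leq n\}$.

For $u\notin\Lambda_s$, put $\beta(u)=\lambda\sum_{y\in B}W_yJ(u-y)$. If $0\conn x$, then some $u\notin\Lambda_s$ has an edge to $B$ and is connected to $x$ in $B^c$. We separate the case $u=x$ and apply Lemma \ref{lem-cond}, using $\phi(v)\leq v^{\kappa_1}$ for that case and $\phi(v)\leq v$ for the others. This gives
\begin{equation}\label{exit}
\E\big[W_x\ind{0\conn x}\mid\cB\big]\leq\E[W^{1+\kappa_1}]\,\beta(x)^{\kappa_1}+\sum_{u\notin\Lambda_s,\ u\neq x}\beta(u)T(x-u).
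\end{equation}
We multiply by $W_0\ind{W(B)\leq n}$ and take expectations.

Consider the sum in \eqref{exit}, and let $\nu(u)=\E[W_0\ind{W(B)\leq n}\beta(u)]$. By \eqref{goodradius}, the total mass of $\nu$ is at most $C\rho^{-\sigma}nM(1/n)$. If $\|x-u\|\leq\rho$, then $\|u\|\geq3\rho$. For such $u$ we have $\beta(u)\leq C\rho^{-\alpha}W(B)$, and hence $\nu(u)\leq C\rho^{-\alpha}nM(1/n)$ by \eqref{tails}. These two bounds give the second term in \eqref{recursion}.

For the first term in \eqref{exit}, we again use $\beta(x)\leq C\rho^{-\alpha}W(B)$. By ${\rm H}(r)$ and \eqref{tails},
\[
\E\big[W_0(W(\cC(0))\wedge n)^{\kappa_1}\big]\leq2A\int_0^n\kappa_1v^{\kappa_1-\kappa-1}\,dv=Cn^{\kappa_1-\kappa}.
\]
This term therefore contributes at most $C\rho^{-\alpha\kappa_1}n^{\kappa_1-\kappa}$, which is the last term in \eqref{recursion}.

To prove (a), let
\[
K=\sup_{x\neq0}\,T(x)(\|x\|\wedge r)^{d-\sigma},
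\]
which is finite because $T$ is bounded. Then $\Theta(\rho)\leq CK\rho^{\sigma-d}$ for $\rho\leq r$. If $\|x\|\wedge r\geq4$, we apply \eqref{recursion} with $\rho=\lfloor(\|x\|\wedge r)/4\rfloor$ and $n=\xi\rho^{\alpha/2}$, where $\xi\in(0,1)$. Since $M(1/n)\leq An^{-\kappa}$, we find that
\[
T(x)\leq C\big(\xi^{-2\kappa}+\xi^{1-\kappa}K\big)\rho^{\sigma-d}.
\]
For the other $x$ we use $T(x)\leq\E[W]^2$. Thus $K\leq C\xi^{-2\kappa}+C\xi^{1-\kappa}K$, and a small choice of $\xi$ gives $K\leq C$.

To prove (b), take $\rho=\lfloor\xi r\rfloor$ with $\xi\in(0,1)$ and $r\geq2/\xi$. By (a), the points with $\|x\|<4\rho$ contribute at most $C\xi^\sigma r^\sigma$ to $\Sigma(r)$, and $\Theta(\rho)\leq C\rho^{\sigma-d}$. For the remaining points, \eqref{recursion} with $n=r^{\alpha/2}$ gives
\[
T(x)\leq C_\xi\big(\eps^2+\eps+h_r^{\kappa_1-\kappa}\big)r^{\sigma-d}.
\]
Now choose $\xi$ small, then $\eps$ small, and finally $r_0$ large.
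\end{proof}

\subsection{The lower bound on the magnetization}

\begin{Proposition}[Order of the critical magnetization]\label{prop-lower}
We have $M_{\lambda_c}(h)\geq ch^\kappa$ for all $h\leq1$.
\end{Proposition}

\begin{proof}
We show that if $M(h)/h^\kappa$ is small at one scale, then it remains small at all later scales. Apply \eqref{box} with $S=Q_r$ and $\beta=h+M(h)b_{Q_r}$. By \eqref{boundary}, the average of $\beta$ over $Q_r$ is at most
\[
\bar\beta=h+C_2r^{-\sigma}M(h)
\]
for some constant $C_2$. Subadditivity of $\phi$ gives, for $o\in Q_r$,
\[
\phi\Big(\sum_{x\in\cC_{Q_r}(o)}\beta(x)W_x\Big)\leq\big(\beta(o)W_o\big)^{\kappa_1}+\sum_{x\in Q_r\setminus\{o\}}\beta(x)W_x\ind{o\conn x}.
\]
We multiply by $W_o$, take expectations and average over $o$. With Jensen's inequality for the first term, this yields
\begin{equation}\label{selfbound}
M(h)\leq\E[W^{1+\kappa_1}]\,\bar\beta^{\kappa_1}+\Sigma(r)\bar\beta\qquad\text{for all }h>0.
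\end{equation}

Take $\zeta=\min\{1/4,1/(2C_2)\}$ in Lemma \ref{lem-twopoint}(b), and let $\eps\leq1$ and $r_0$ be the resulting constants. Call $r$ \emph{good for $\lambda$} if $\lambda$ satisfies ${\rm H}(r)$ and $M_\lambda(h_r)\leq\eps h_r^\kappa$. If $r\geq r_0$ is good, then $\Sigma(r)\leq\zeta r^\sigma$, and \eqref{selfbound} gives
\[
M(h)\leq\tfrac12r^\sigma h+Ch^{\kappa_1}+C\big(r^{-\sigma}M(h)\big)^{\kappa_1}.
\]
If the last term is at most $M(h)/2$, then $M(h)\leq r^\sigma h+Ch^{\kappa_1}$. Otherwise, $M(h)\leq Cr^{-\sigma\kappa_1/(1-\kappa_1)}\leq Ch_r^{\kappa_1}$. In both cases, for $\ell\geq1$ and $h\in[h_{\ell r},h_r]$,
\begin{equation}\label{nextscale}
\frac{M(h)}{h^\kappa}\leq\Big(\frac h{h_r}\Big)^{1-\kappa}+C\ell^{\alpha\kappa/2}h_r^{\kappa_1-\kappa}.
\end{equation}

Fix an integer $\ell\geq2$ with $\ell^{-\sigma}\leq\eps/2$. Then fix $r_1\geq r_0$ such that the last term in \eqref{nextscale} is at most $\eps/2$ for $r\geq r_1$. For such $r$, the right-hand side of \eqref{nextscale} is at most $2\leq A$ on the whole interval, and at most $\eps$ at $h=h_{\ell r}$. So if $r\geq r_1$ is good for $\lambda$, then so is $\ell r$. By induction, $M_\lambda(h)\to0$ as $h\downarrow0$, and therefore $\theta(\lambda)=0$.

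Suppose now that $M_{\lambda_c}(h_r)<\eps h_r^\kappa$ for some $r\geq r_1$. By continuity in $\lambda$, there is a $\lambda\in(\lambda_c,2\lambda_c]$ such that $M_\lambda(h_r)\leq\eps h_r^\kappa$, and such that $M_\lambda(h)\leq Ah^\kappa/2$ at each of the finitely many points $h=2^ih_r\leq2$ with $i\geq0$. Monotonicity in $h$ and the bound $M_\lambda\leq\E[W]\leq A$ show that $\lambda$ satisfies ${\rm H}(r)$. Then $r$ is good for $\lambda$, so that $\theta(\lambda)=0$. This contradicts $\lambda>\lambda_c$.

Hence $M_{\lambda_c}(h_r)\geq\eps h_r^\kappa$ for all $r\geq r_1$, and the claim follows by monotonicity in $h$.
\end{proof}

\subsection{From weight to volume}

In the rest of the paper $\lambda=\lambda_c$. We write $\prob_w$ and $\E_w$ for the model in which $W_0$ is set equal to $w$.

\begin{Lemma}[The component of a hub]\label{lem-hub}
For all $w\geq1$ and $h>0$,
\begin{equation}\label{hub}
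\prob_w(0\conn\cG)\leq C\big(wh+w^\kappa M(h)\big).
\end{equation}
Consequently, $\prob_w(W(\cC(0))\geq n)\leq C(w/n)^\kappa$ for all $n>0$.
\end{Lemma}

\begin{proof}
Let $F(\rho)=\E_w[W(\cC_{\Lambda_\rho}(0))]$. By \eqref{boundary}, for each $\rho\geq1$ there is an $s\leq\rho$ such that $B=\cC_{\Lambda_s}(0)$ satisfies
\begin{equation}\label{hubexit}
\E_w\Big[\sum_{x\in B}W_x\,b_{\Lambda_s}(x)\Big]\leq C\rho^{-\sigma}F(\rho).
\end{equation}
Put $\beta(u)=\lambda\sum_{x\in B}W_xJ(u-x)$ for $u\notin\Lambda_s$, and $\beta(u)=0$ for $u\in\Lambda_s$. The total mass of $\beta$ is the sum inside the expectation in \eqref{hubexit}.

The set $\cC_{\Lambda_{2\rho}}(0)\setminus B$ is the union of those components $U$ of the graph induced on $\Lambda_{2\rho}\setminus B$ that have an edge to $B$. Given $\cF$, the component $U$ has such an edge with probability $\phi(\sum_{u\in U}\beta(u)W_u)$. By Lemma \ref{lem-cond}(a), the expected weight of the union, given $\cB$, is at most $R_{\Lambda_{2\rho}}(\beta)$. Lemma \ref{lem-spread}, the bound \eqref{Mupper} and Jensen's inequality now give
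\[
F(2\rho)\leq F(\rho)+C\rho^d\big(\rho^{-\alpha}F(\rho)\big)^\kappa=F(\rho)+C\rho^\sigma F(\rho)^\kappa.
\]
By concavity, $F(2\rho)^{1-\kappa}\leq F(\rho)^{1-\kappa}+C\rho^\sigma$. We sum this over powers of two, starting from $F(1)\leq Cw$. Since $\sigma/(1-\kappa)=\alpha/2$, we obtain
\[
F(\rho)\leq C\big(w+\rho^{\alpha/2}\big)\qquad\text{for all }\rho\geq1.
\]

Take $\rho=\lfloor w^{2/\alpha}\rfloor$. By Lemma \ref{lem-cond}(c) and \eqref{hubexit},
\[
\prob_w(0\conn\cG)\leq F(\rho)\big(h+C\rho^{-\sigma}M(h)\big),
\]
which gives \eqref{hub}. The last claim is trivial for $n<w$. For $n\geq w$ it follows from \eqref{hub} with $h=1/n$ and from \eqref{Mupper}.
\end{proof}

\begin{Lemma}[Large components inside a box]\label{lem-large}
There is a $c_1>0$ such that, for all $r\geq1$,
\begin{itemize}
\item[\rm(a)] $\prob\big(|\cC_{\Lambda_r}(0)|\geq c_1r^{\alpha/2}\big)\geq ch_r^\kappa$;
\item[\rm(b)] with probability at least $c$, the graph induced on $Q_r$ has a component with at least $c_1r^{\alpha/2}$ vertices.
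\end{itemize}
\end{Lemma}

\begin{proof}
Write $Q=Q_r$, $n=r^{\alpha/2}$ and $h=1/n$, so that $r^dh^\kappa=n$. For $\xi\in(0,1)$, let $Z$ be the total weight of the components of the graph induced on $Q$ that have weight larger than $\xi n$.

We apply \eqref{box} with $\beta=h+M(h)b_Q$. By \eqref{boundary} and \eqref{Mupper}, $\sum_{x\in Q}\beta(x)\leq Cr^dh$. We bound $\phi(u)$ by $1$ on the components counted by $Z$, and by $u$ on the others. Using Proposition \ref{prop-lower} on the left and \eqref{tails} on the right, we get
\[
cn\leq r^dM(h)\leq\E[Z]+\sum_{x\in Q}\beta(x)\,\E\big[W_x\,(W(\cC(x))\wedge\xi n)\big]\leq\E[Z]+C\xi^{1-\kappa}n.
\]
Fix $\xi$ so small that $\E[Z]\geq cn$.

Let $Z_w$ be the part of $Z$ that comes from vertices of weight larger than $w$. By Lemma \ref{lem-hub},
\[
\E[Z_w]\leq Cr^d(\xi n)^{-\kappa}\,\E\big[W^{1+\kappa}\ind{W>w}\big]=C\xi^{-\kappa}n\,\E\big[W^{1+\kappa}\ind{W>w}\big].
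\]
We can therefore fix $w$, not depending on $r$, such that $\E[Z_w]\leq\E[Z]/4$.

Among the components counted by $Z$, those in which such vertices carry more than half of the weight have total weight at most $2Z_w$. Each of the other components $U$ has at least $W(U)/(2w)$ vertices. Put $c_1=\xi/(2w)$, and let $Y$ be the number of $x\in Q$ with $|\cC_Q(x)|\geq c_1n$. Then $Y\geq(Z-2Z_w)/(2w)$, and so $\E[Y]\geq cn$. Since $Q\subset x+\Lambda_r$ for every $x\in Q$, dividing by $r^d$ proves (a).

For (b), we split the pairs counted by $Y^2$ according to whether they lie in the same component of the graph induced on $Q$. Lemma \ref{lem-cond}(a) bounds the contribution of pairs in different components by $\E[Y]^2$. Since $\lambda_c$ satisfies ${\rm H}(r)$, Lemma \ref{lem-twopoint}(a) gives
\[
\E[Y^2]\leq r^d\big(1+\Sigma(r)\big)+\E[Y]^2\leq Cn^2+\E[Y]^2.
\]
Hence $\prob(Y>0)\geq\E[Y]^2/\E[Y^2]\geq c$.
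\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exponents}]
The upper bound in (a) is part of Theorem \ref{thm-upper}. The lower bound follows from Lemma \ref{lem-large}(a) with $r=\lceil(n/c_1)^{2/\alpha}\rceil$. Part (c) follows from Lemma \ref{lem-hub}, since $|\cC(0)|\leq W(\cC(0))$.

For (b), note that $\prob(0\conn x)\leq T(x)$ and that $d-\sigma=2d-\alpha$. The upper bound thus follows from Lemma \ref{lem-twopoint}(a) with $r=\|x\|$.

For the lower bound, the direct edge suffices when $\|x\|<3$. Otherwise, let $r=\lfloor\|x\|/3\rfloor$. The boxes $\Lambda_r$ and $x+\Lambda_r$ are disjoint. By Lemma \ref{lem-large}(a), the sets $\cC_{\Lambda_r}(0)$ and $\cC_{x+\Lambda_r}(x)$ both have at least $c_1r^{\alpha/2}$ vertices with probability at least $ch_r^{2\kappa}=cr^{\sigma-d}$. Given the weights and the edges inside the two boxes, two such sets are joined by an edge with probability at least $\phi(\lambda_cc_1^2r^\alpha(Cr)^{-\alpha})\geq c$.
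\end{proof}

\section{Critical behavior on the torus}
\label{sec-torus}

Let $\T_L=(\Z/L\Z)^d$, which has $N=L^d$ vertices. We define the model on $\T_L$ by \eqref{edgeprob}, with $|x-y|$ the Euclidean distance on the torus and with $\lambda$ equal to the critical value $\lambda_c$ of $\Z^d$. Its components, in order of decreasing size, are denoted by $\cC_{(1)},\cC_{(2)},\dots$.

\begin{Theorem}[Largest critical components on the torus]\label{thm-torus}
Let $4d/3<\alpha<d+1$, and assume \eqref{weights}.
\begin{itemize}
\item[\rm(a)] We have $\E|\cC_{(1)}|\leq CN^{\alpha/(2d)}$. Moreover, for every $j\geq1$,
\[
\lim_{\eps\downarrow0}\ \liminf_{L\to\infty}\ \prob\Big(\eps N^{\alpha/(2d)}\leq|\cC_{(j)}|\leq\eps^{-1}N^{\alpha/(2d)}\Big)=1.
\]
\item[\rm(b)] Let $v$ be the vertex of largest weight, with ties broken according to a fixed order. Then $|\cC(v)|/N^{\alpha/(2d)}\to0$ in probability. In particular, $\prob(v\in\cC_{(j)})\to0$ for every $j$.
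\end{itemize}
\end{Theorem}

The exponent $\alpha/(2d)$ is larger than $2/3$, and hence larger than each of the rank-one exponents recalled in the introduction. For $\gamma\in(2,3)$, part (b) also contrasts with the rank-one graph, in which the component of the heaviest vertex is of the same order as the largest one \cite{BHL2}.

\begin{proof}
Let $M^\T$ denote the magnetization on the torus, while $M$ still refers to $\Z^d$. Lemma \ref{lem-cond} and the inequality \eqref{box} hold on the torus with the same proofs. If $S$ is a cube of side at most $L/2$, then the graph induced on $S$ has the same law on $\T_L$ as on $\Z^d$. Moreover, the torus version of $b_S$ is at most $b_S$.

We use \eqref{box} with $S=Q_r$ and $r=\lfloor L/2\rfloor$, followed by Lemma \ref{lem-spread}, \eqref{boundary} and \eqref{Mupper}. This gives
\[
M^\T(h)\leq2^dM\big(h+CL^{-\sigma}M^\T(h)\big)\leq C\big(h+L^{-\sigma}M^\T(h)\big)^\kappa.
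\]
According to which of the two terms in the last bracket is larger, we get $M^\T(h)\leq Ch^\kappa$ or $M^\T(h)\leq CL^{-\sigma\kappa/(1-\kappa)}=Ch_L^\kappa$. Hence
\begin{equation}\label{Mtorus}
M^\T(h)\leq Ch^\kappa\qquad\text{for all }h\geq h_L.
\end{equation}
By \eqref{tails}, the expected number of vertices in components of size at least $L^{\alpha/2}$ is at most $2L^dM^\T(h_L)\leq CL^{\alpha/2}$. Therefore $\E|\cC_{(1)}|\leq CL^{\alpha/2}$. With Markov's inequality, this also gives the upper bound on $|\cC_{(j)}|$.

For the lower bound, fix $\xi\in(0,1/2)$, let $L$ be large and put $r=\lfloor\xi L\rfloor$. The torus contains at least $c\xi^{-d}$ disjoint translates of $Q_r$, and the graphs induced on them are independent. By Lemma \ref{lem-large}(b) and Chebyshev's inequality, with probability at least $1-C\xi^d$, at least $c\xi^{-d}$ of them contain a connected set of $c_1r^{\alpha/2}$ or more vertices. On this event, at least $c\xi^{\alpha/2-d}L^{\alpha/2}$ vertices lie in components of size at least $c_1r^{\alpha/2}$. If in addition $|\cC_{(j)}|<c_1r^{\alpha/2}$, then these vertices lie in at most $j-1$ components, so that $j|\cC_{(1)}|\geq c\xi^{\alpha/2-d}L^{\alpha/2}$. By Markov's inequality,
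\[
\prob\big(|\cC_{(j)}|<c_1r^{\alpha/2}\big)\leq C\xi^d+Cj\xi^{d-\alpha/2}.
\]
Since $\alpha<2d$, the right-hand side tends to zero as $\xi\downarrow0$. This proves (a).

For (b), we use $\gamma>2$ to pick $a$ with $d/(\tau-1)<a<\alpha/2$. Then
\[
\prob(W_v>L^a)\leq c_0L^{d-a(\tau-1)}\to0.
\]
Given $v$ and $W_v=w\leq L^a$, the other weights are independent and stochastically smaller than $W$. The last step in the proof of \eqref{hub} uses only Lemma \ref{lem-cond}(c) and the graph in a box of radius at most $w^{2/\alpha}=o(L)$. For large $L$, the bound \eqref{hub} thus holds on the torus, with $M^\T$ in place of $M$. For $\xi\in(0,1)$, we apply it with $h=h_L/\xi$ and use \eqref{Mtorus} to find that
\[
\prob\big(|\cC(v)|\geq\xi L^{\alpha/2}\bigm|v,\,W_v=w\big)\leq C\big(wh+(wh)^\kappa\big).
\]
Since $wh\leq L^{a-\alpha/2}/\xi$, this tends to zero uniformly in $w\leq L^a$. The final claim in (b) follows by comparison with (a).
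\end{proof}

\section{Further work}
\label{sec-further}

We have determined the volume and two-point exponents of scale-free percolation, and the size of its largest critical components on the torus, for $4d/3<\alpha<d+1$ and all $\gamma>2$. Several parts of the phase diagram are not covered.

\medskip
\noindent\textbf{Larger $\alpha$.} Theorem \ref{thm-upper} holds up to $\alpha=2d$, but the lower bounds use $\alpha<d+1$ through \eqref{boundary}. Some restriction is to be expected for $d\geq2$, since short-range exponents should take over when $\alpha-d$ passes a crossover value close to $2$; see the discussion in \cite{HutSharp}. We expect Theorem \ref{thm-exponents} to hold up to that value. A proof would extend it to the dimensions $3$, $4$ and $5$.

\medskip
\noindent\textbf{Smaller $\alpha$.} For $\alpha\leq4d/3$ we have shown only that the volume tail is at most $n^{-1/2+o(1)}$. Nothing in this paper says that the weights are irrelevant in that range, and the comparison with rank-one graphs suggests that sufficiently heavy tails are not.

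\medskip
\noindent\textbf{Near-critical exponents.} Our bound on $\theta(\lambda)$ is not expected to be sharp for $\alpha>4d/3$. Are the exponents of $\theta$, of the mean component size and of the critical window on the torus also independent of the weights? Their values are not known explicitly even for constant weights.

\medskip
\noindent\textbf{Scaling limits.} By Theorem \ref{thm-torus}, the rescaled component sizes on the torus have subsequential limits in which every coordinate is positive and finite. Do they converge, and is the limit the same, up to a constant factor, for all weight distributions with $\gamma>2$?

\medskip
\noindent\textbf{A fixed environment.} Theorem \ref{thm-exponents} averages over the weights. It would be interesting to know whether the same exponents govern the component of the origin for almost every realization of the weights.

\begin{thebibliography}{99}

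\bibitem{AB}
Aizenman, M. and Barsky, D.J., Sharpness of the phase transition in percolation models. \textit{Comm. Math. Phys.} \textbf{108}, 489--526, 1987.

\bibitem{Aldous}
Aldous, D., Brownian excursions, critical random graphs and the multiplicative coalescent. \textit{Ann. Probab.} \textbf{25}, 812--854, 1997.

\bibitem{BB}
B\"aumler, J. and Berger, N., Isoperimetric lower bounds for critical exponents for long-range percolation. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{60}, 2024.

\bibitem{Berger}
Berger, N., Transience, recurrence and critical behavior for long-range percolation. \textit{Comm. Math. Phys.} \textbf{226}, 531--558, 2002.

\bibitem{BHL1}
Bhamidi, S., van der Hofstad, R. and van Leeuwaarden, J., Scaling limits for critical inhomogeneous random graphs with finite third moments. \textit{Electron. J. Probab.} \textbf{15}, 1682--1702, 2010.

\bibitem{BHL2}
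Bhamidi, S., van der Hofstad, R. and van Leeuwaarden, J., Novel scaling limits for critical inhomogeneous random graphs. \textit{Ann. Probab.} \textbf{40}, 2299--2361, 2012.

\bibitem{CD}
Caicedo, A. and Dickson, M., Critical exponents for marked random connection models. arXiv:2305.07398.

\bibitem{DHH}
Deijfen, M., van der Hofstad, R. and Hooghiemstra, G., Scale-free percolation. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{49}, 817--838, 2013. arXiv:1103.0208.

\bibitem{DHW}
Deprez, P., Hazra, R.S. and W\"uthrich, M.V., Inhomogeneous long-range percolation for real-life network modeling. \textit{Risks} \textbf{3}, 1--23, 2015.

\bibitem{DH}
Dickson, M. and Heydenreich, M., The triangle condition for the marked random connection model. arXiv:2210.07727.

\bibitem{HHS}
Heydenreich, M., van der Hofstad, R. and Sakai, A., Mean-field behavior for long- and finite range Ising model, percolation and self-avoiding walk. \textit{J. Stat. Phys.} \textbf{132}, 1001--1049, 2008.

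\bibitem{HHJ}
Heydenreich, M., Hulshof, T. and Jorritsma, J., Structures in supercritical scale-free percolation. \textit{Ann. Appl. Probab.} \textbf{27}, 2569--2604, 2017.

\bibitem{Hofstad}
van der Hofstad, R., Critical behavior in inhomogeneous random graphs. \textit{Rand. Struct. Alg.} \textbf{42}, 480--508, 2013.

\bibitem{HutSharp}
Hutchcroft, T., Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\Z^d$. \textit{J. Math. Phys.} \textbf{63}, 2022. arXiv:2202.07634.

\bibitem{HutHier}
Hutchcroft, T., Critical cluster volumes in hierarchical percolation. \textit{Proc. London Math. Soc.} \textbf{130}, 2025.

\bibitem{HutPoint}
Hutchcroft, T., Pointwise two-point function estimates and a non-perturbative proof of mean-field critical behaviour for long-range percolation. arXiv:2404.07276.

\bibitem{HutI}
Hutchcroft, T., Critical long-range percolation I: High effective dimension. arXiv:2508.18807.

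\bibitem{HutII}
Hutchcroft, T., Critical long-range percolation II: Low effective dimension. arXiv:2508.18808.

\bibitem{Monch}
M\"onch, C., Inhomogeneous long-range percolation in the weak decay regime. \textit{Probab. Th. Rel. Fields} \textbf{189}, 2024.

\bibitem{NS}
Newman, C.M. and Schulman, L.S., One-dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\leq2$. \textit{Comm. Math. Phys.} \textbf{104}, 547--571, 1986.

\end{thebibliography}
\end{document}
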